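\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\bx}{\operatorname{Box}}

\begin{document}

\title{\scshape Minimax Estimation of the Extreme Columns of a Permuted Monotone Matrix at Every Signal Strength and Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the model $Y=\Theta\Pi+Z$, the $n\times p$ matrix $\Theta$ has monotone rows, $\Pi$ is an unknown permutation and $Z$ is noise. In metagenomics, the first and last columns of $\Theta$ determine bacterial growth rates. Ma, Cai and Li found the minimax rate for estimating these columns when $\Theta$ is nearly of rank one, the signal is strong enough and the noise is homoskedastic. We determine the rate, up to absolute constants, for every signal strength, every aspect ratio and every size of the departure from rank one, with unequal noise variances allowed. The rate has a new regime, in which the earlier bound is too large by a factor of up to $(p/n)^{1/4}$. We also determine the rate for every rank, and show that at high rank unequal variances cost a logarithmic factor. The upper bounds follow from an oracle inequality that holds for every monotone matrix. The estimator needs only the noise level, and it runs in polynomial time except when higher rank is combined with unequal variances.
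\end{abstract}

\section{Introduction}

The growth rate of a bacterial species can be inferred from the ratio of sequencing coverage at the origin of replication to that at the terminus (Korem et al., 2015). When the genome is available only as unordered contigs (Gao and Li, 2018), the log-coverages of $p$ contigs in $n$ samples are modelled as
\begin{equation}\label{model}
Y=\Theta\Pi+Z .
\end{equation}
Here $\Theta\in\R^{n\times p}$ has monotone rows and columns $\theta_1,\dots,\theta_p$, the permutation matrix $\Pi$ is unknown, and $Z$ is noise. The targets are the extreme columns $\Theta_L=\theta_1$ and $\Theta_R=\theta_p$ and the range $R=\Theta_R-\Theta_L$. The risk for $\Theta_R$ is $\cR_R(\hat\Theta)=n^{-1/2}\E\|\hat\Theta-\Theta_R\|$.

Let $\Theta'=\sum_k\lambda_ku_kv_k^\top$ be the singular value decomposition of the row-centred signal, and put $\psi=(\log p/n)^{1/2}$. Ma, Cai and Li (2021b), hereafter MCL, assumed that $p\gg n$, $\lambda_1\asymp t$, $v_{1p}\le\beta$ and $\sum_{k\ge2}\lambda_k\le\sigma\sqrt{\log p}$, where $\sigma$ is the noise level. They obtained the minimax rate
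\begin{equation}\label{old}
\Big\{\frac{\beta t}{\sqrt n}\wedge\beta\sigma\Big(1+\frac{\sigma^2p}{t^2}\Big)^{1/2}\Big\}+\sigma\psi ,
\end{equation}
provided that $c_1(\log p/p)^{1/2}\le\beta\le c_2<1$ and
\begin{equation}\label{oldcond}
\frac{t^2}{\sigma^2}\gtrsim\Big\{\frac{n\log p}{\beta^2}\wedge(n^2+n\sqrt p)\Big\}+\frac{1-\beta^2}{\beta^2}\log p+\frac{\beta^2p}{1-\beta^2}.
\end{equation}
They left higher rank and heteroskedastic noise as open problems, and we know of no later progress on this estimation problem. Related work on \eqref{model} concerns recovery of the permutation or of the whole matrix; see Flammarion, Mao and Rigollet (2019), Ma, Cai and Li (2021a), and Pilliat, Carpentier and Verzelen (2023). Those papers use losses that involve all the columns at once.

This paper removes the conditions just listed. Theorem \ref{oracle} is an oracle inequality that needs no assumption on the spectrum of $\Theta$. Theorem \ref{main} gives the minimax rate for all $t>0$, all $p^{-1/2}\le\beta\le1$ and every bound on $\lambda_2$, with or without equal variances. It shows that \eqref{old} is not the right rate in general. Theorem \ref{rank} gives the rate for every rank, Proposition \ref{hetero} measures the effect of unequal variances at high rank, and Theorem \ref{pair} treats the range.

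An orientation has to be fixed. Let $\cD$ be the set of matrices with monotone rows, and $\cD^+$ the subset with nondecreasing rows. Reversing the columns maps $\cD$ to itself and exchanges $\Theta_L$ with $\Theta_R$, and the reversal can be absorbed in $\Pi$. So on $\cD$ only the unordered pair is identifiable. The proof in MCL deals with this by giving the estimated singular vector the sign of the true one. We first work on $\cD^+$, which is the case of the application and covers any known pattern of row directions. Section \ref{range} treats $\cD$.

Throughout, $n\ge2$ and $p\ge120$. The entries of $Z$ are independent and satisfy $\E\exp(xZ_{ij})\le\exp(\sigma^2x^2/2)$ for all $x\in\R$, with $\sigma$ known. Some results also assume

\smallskip
(E) the variance of $Z_{ij}$ does not depend on $i$.
\smallskip

\noindent We write $\|\cdot\|$ for the Euclidean and operator norms, $\sv_k$ for the $k$th singular value, $e_i$ for a coordinate vector, and $y_+,y_-$ for the coordinatewise positive and negative parts of $y$. The columns of $Y$, $Z$ and $\Theta'$ are $Y_j$, $Z_j$ and $\theta_j'$, and $\bar Y$ is the average column of $Y$. Sums over $k$ run over the nonzero $\lambda_k$, and $\lambda_k=0$ beyond the rank. We put $\ell=\log p+n/p$. The constants $C$ and $c$, and those hidden in $\lesssim$ and $\asymp$, are absolute. Suprema over $\Theta$ also run over $\Pi$. Unless stated otherwise, minimax lower bounds hold for independent $N(0,\sigma^2)$ noise.

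\section{Extreme Column Estimation via Leave-Two-Out Comparisons}

\subsection{Denoising the Columns}

Let $S$ be a set of one or two column indices. Let $\bar Y_S$ be the average of the columns outside $S$, and put $G_S=\sum_{k\notin S}(Y_k-\bar Y_S)(Y_k-\bar Y_S)^\top$. From $G_S$ we build a list $\cV_S$ of subspaces $V\subset\R^n$, each with a weight $D(V)\ge\dim V$.

\begin{itemize}
\item[(a)] For each $0\le r\le n$, take the span of the $r$ leading eigenvectors of $G_S$, with weight $r$.
\item[(b)] For each $1\le i\le n$ and each nonempty $I$ among $\{1,\dots,i-1\}$ and $\{i+1,\dots,n\}$, compute the leading left singular vector of the block of $G_S$ with rows $I$ and columns $I^c$, and pad it with zeros. Take the span of these vectors and $e_i$, with weight $3+\log n$.
\item[(c)] For each $1\le r\le n/2$, let $\hat\Gamma$ minimize $\sv_{r+1}(G_S-\Gamma)$ over diagonal matrices $\Gamma$ with entries in $[0,p\sigma^2]$. For each set $J$ of $2r$ rows, take the span of $\{e_i:i\in J\}$ and the $r$ leading left singular vectors of $G_S-\hat\Gamma$, with weight $3r\log(en/r)$.
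\end{itemize}
The \emph{basic list} consists of (a) and (b). The \emph{extended list} also contains (c), and is needed only for higher rank without (E). For either list, $\sum_Ve^{-D(V)}\le3$.

For a large absolute constant $K$, put
\[
\delta(V)=K\sigma\{D(V)+\log p\}^{1/2},\qquad \delta_*=K\sigma(n+\log p)^{1/2}.
\]
For $j\in S$, minimize
\begin{equation}\label{pen}
\|Y_j-x\|^2+3\delta(V)^2\qquad\text{over }V\in\cV_S\text{ and }x\in\bar Y_S+V .
\end{equation}
Let $x_j^S$ and $\delta_j^S$ be the minimizing $x$ and $\delta(V)$, and write $x_j=x_j^{\{j\}}$.

Criterion \eqref{pen} is penalized model selection as in Birg\'e and Massart (2001). Leaving out columns to gain independence is a familiar device in spectral analysis (Cai et al., 2021; Zhang and Zhou, 2024). So is the use of off-diagonal entries under heteroskedasticity (Zhang, Cai and Wu, 2022). Adding coordinate vectors in (b) and (c) lets us avoid the incoherence condition of the last paper.

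\subsection{Column Comparison and the Proposed Estimators}

Our assumptions will concern the last column only, so other columns may be denoised poorly. To find the last column we use the fact that $y^\top\theta_l\le y^\top\theta_p$ for all $y\ge0$, and we split each test direction into its positive and negative parts. Let $K'$ be a large absolute constant.

\emph{Step 1: screening.} Put $g_j=\max_l\|(Y_l-Y_j)_+\|$ and $\cN=\{j:g_j\le\min_kg_k+2\delta_*\}$.

\emph{Step 2: comparison.} For $j,l\in\cN$, let $S=\{j,l\}$ and $d=x_l^S-x_j^S$. Define
\[
T(j,l)=\frac{d_+^\top(Y_l-x_j^S)+d_-^\top(x_j^S-Y_j)}{\|d\|},\qquad
A(j)=\max_{l\in\cN}\big\{\|x_j^S-x_j\|+T(j,l)+\delta_j^S-\delta_l^S\big\},
\]
with $T(j,l)=0$ if $d=0$. Let $\hat\jmath$ minimize $A$ over $\cN$.

\emph{Step 3: thresholding.} Set $\hat\Theta_R=\bar Y$ if $\|x_{\hat\jmath}-\bar Y\|\le K'\sigma\sqrt\ell$, and $\hat\Theta_R=x_{\hat\jmath}$ otherwise.

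\smallskip
Step 2 follows the pattern of selection by pairwise comparison in Yatracos (1985) and Goldenshluger and Lepski (2011). Comparisons through data-driven weighted sums are also used by Pilliat et al.\ (2023). With the basic list, the procedure needs $O(np^2)$ decompositions of matrices of size at most $n\times n$. An estimator of $\Theta_L$ is obtained by applying it to $-Y$ and changing the sign.

For rows of unknown direction, let $\bx(a,b)$ be the axis-parallel box with opposite corners $a$ and $b$. Choose $(j,k)$ to minimize
\begin{equation}\label{box}
\max_l\dist\{x_l,\bx(x_j,x_k)\},
\end{equation}
and set $(\hat\Theta_1,\hat\Theta_2)=(x_j,x_k)$. If both lie within $K'\sigma\sqrt\ell$ of $\bar Y$, replace both by $\bar Y$. The range estimator is $\hat R=\hat\Theta_2-\hat\Theta_1$.

\section{Theoretical Properties}

\subsection{Risk Upper Bounds for All Monotone Matrices}

For $0\le r\le n$ define
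\[
B_r^2(j)=\sum_k\lambda_k^2v_{kj}^2\Big\{1\wedge\frac{\sigma^2n(\lambda_k^2+\sigma^2p)+\lambda_{r+1}^4}{\lambda_k^4}\Big\}.
\]
This will bound the squared error made by projecting column $j$ on an estimated subspace of dimension about $r$. We have $B_0(j)=\|\theta_j'\|$. Since $\sum_kv_{kj}^2\le1$, we also have
\begin{equation}\label{simple}
B_r^2(j)\le\lambda_{r+1}^2+\sum_{k\le r}v_{kj}^2\Big\{\lambda_k^2\wedge\sigma^2n\Big(1+\frac{\sigma^2p}{\lambda_k^2}\Big)\Big\}.
\end{equation}
The cost $\nu_r$ of dimension $r$ depends on the setting. We put $\nu_0=0$, and for $r\ge1$:
\begin{itemize}
\item[(I)] with the basic list and (E), $\nu_r=r$;
\item[(II)] with the basic list and without (E), $\nu_1=1$ and $\nu_r=\infty$ for $r\ge2$;
\item[(III)] with the extended list and without (E), $\nu_r=r\log(en/r)$.
\end{itemize}
Finally, let
\[
\Phi_j=\sigma^2n\wedge\min_{0\le r\le n}\{\sigma^2\nu_r+B_r^2(j)\},\qquad
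\Psi_j=\frac{\sigma^2n}{p}+\big\{\|\theta_j'\|^2\wedge(\sigma^2\log p+\Phi_j)\big\}.
\]

\begin{theorem}[Oracle Inequality]\label{oracle}
In each of the settings (I)--(III), for every $\Theta\in\cD^+$ and every $\Pi$,
\[
\E\|\hat\Theta_R-\Theta_R\|^2\lesssim\Psi_p .
\]
\end{theorem}

No eigengap, condition number or incoherence assumption is made. The right singular vectors enter only through their last coordinates, and the unknown permutation costs an additive $\sigma^2\log p$.

\subsection{Optimality and Minimax Rates}

If $\lambda_1>\lambda_2$, the sign of $v_1$ can be chosen so that $v_1$ is nondecreasing (MCL, Proposition 1), and we do so. For $t>0$, $p^{-1/2}\le\beta\le1$ and $0\le s\le8t$, define
\[
\cD_R(t,\beta,s)=\{\Theta\in\cD:\ \lambda_1>\lambda_2,\ \ t/8\le\lambda_1\le8t,\ \ \lambda_2\le s,\ \ v_{1p}\le\beta\}
\]
and $\cD_R^+=\cD_R\cap\cD^+$. The value $s=0$ means rank one, and $s=8t$ places no restriction on the rank. Put
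\begin{equation}\label{rho}
\rho(t,\beta,s)=\Big\{\frac{\beta t}{\sqrt n}\wedge\beta\sigma\Big(1+\frac{\sigma^2p}{t^2}\Big)^{1/2}\wedge\sigma\Big\}
+\Big(\frac{s}{\sqrt n}\wedge\sigma\Big)+\Big(\frac{\beta t+s}{\sqrt n}\wedge\sigma\psi\Big).
\end{equation}

\begin{theorem}[Minimax Rate]\label{main}
For all $t>0$, $p^{-1/2}\le\beta\le1$ and $0\le s\le8t$,
\[
\inf_{\hat\Theta}\sup_{\cD_R^+(t,\beta,s)}\cR_R(\hat\Theta)\asymp\frac{\sigma}{\sqrt p}+\rho(t,\beta,s).
\]
The estimator $\hat\Theta_R$ with the basic list attains this rate for all $(t,\beta,s)$ simultaneously, without (E).
\end{theorem}

The lower bound uses only matrices with $\operatorname{rank}\Theta'\le2$. It therefore applies to the class of MCL, restricted to $\cD^+$, with $s=8t\wedge\sigma\sqrt{\log p}$. On that class the minimax rate is, for all $t$ and $\beta$,
\begin{equation}\label{new}
\frac{\sigma}{\sqrt p}+\Big\{\frac{\beta t}{\sqrt n}\wedge\beta\sigma\Big(1+\frac{\sigma^2p}{t^2}\Big)^{1/2}\wedge\sigma\Big\}+\Big(\frac t{\sqrt n}\wedge\sigma\psi\Big).
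\end{equation}
This reduces to \eqref{old} under the conditions of MCL.

The cap $\sigma$ in the middle term gives a new regime, $\sigma\sqrt n/\beta\ll t\ll\sigma\beta\sqrt p$. There a single well-chosen column is more informative than the estimated leading singular vector. For example, let $\beta\asymp1$, $t^2\asymp\sigma^2\sqrt{np}$ and $n\log^2p\le p\le e^n$. The upper bound of MCL applies and has order $\sigma(p/n)^{1/4}$, while the minimax rate is $\sigma$.

For higher rank, let $\cD_r^+(t,\beta)$ consist of the $\Theta\in\cD^+$ such that $\operatorname{rank}\Theta'\le r$, every nonzero $\lambda_k$ is at least $t$, and $\sum_kv_{kp}^2\le\beta^2$.

\begin{theorem}[Minimax Rate at Every Rank]\label{rank}
Assume (E). For all $1\le r\le n\wedge p$, $t\ge0$ and $p^{-1/2}\le\beta\le1$,
\[
\inf_{\hat\Theta}\sup_{\cD_r^+(t,\beta)}\cR_R(\hat\Theta)\asymp
\sigma\Big[1\wedge\Big\{\sqrt{\frac rn}+\beta+\frac{\beta\sigma\sqrt p}{t\vee\sigma(np)^{1/4}}\Big\}\Big]+\sigma\psi .
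\]
The estimator $\hat\Theta_R$ with the basic list attains this rate for all $(r,t,\beta)$ simultaneously. Without (E), the extended list gives the same upper bound with $r\log(en/r)$ in place of $r$.
\end{theorem}

In particular, the minimax rate over all of $\cD^+$ is $\sigma(1+\psi)$. The logarithm in the last statement cannot be removed.

\begin{proposition}\label{hetero}
Let $n=r^2$, $p=r^4$ and $\beta^2=C_0r(\log r)/p$, where $C_0$ is a suitable absolute constant and $r$ is large. Consider the minimax risk over $\cD^+_{r+1}(0,\beta)$, with the supremum also taken over the noise law. It has order $\sigma(r/n)^{1/2}$ under (E), and order $\sigma(r\log r/n)^{1/2}$ without (E).
\end{proposition}

\subsection{The Range and Rows of Unknown Direction}\label{range}

On $\cD$ we use the losses $\min_\pm\|\hat R\pm R\|$ for the range and
\[
\mathcal L=\min\big\{\|\hat\Theta_1-\Theta_L\|+\|\hat\Theta_2-\Theta_R\|,\ \|\hat\Theta_1-\Theta_R\|+\|\hat\Theta_2-\Theta_L\|\big\}
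\]
for the pair. Risks are again divided by $\sqrt n$. Let $\cD_W=\{\Theta\in\cD_R(t,\beta_R,s):v_{11}\ge-\beta_L\}$.

\begin{theorem}[Unknown Directions]\label{pair}\
\begin{itemize}
\item[(i)] In each of the settings (I)--(III), $\E\mathcal L^2\lesssim\max_j\Psi_j$ for every $\Theta\in\cD$.
\item[(ii)] Let $5p^{-1/2}\le\beta_L,\beta_R\le1$ and $\rho=\rho(t,\beta_L\vee\beta_R,s)$. Over $\cD_W$, the minimax rate for the pair is $\sigma/\sqrt p+\rho$, and $(\hat\Theta_1,\hat\Theta_2)$ attains it. The minimax rate for the range is $\rho$. It is attained by $\hat R$ if $\rho\ge\sigma/\sqrt p$, and by zero otherwise.
\item[(iii)] For each $(t,\beta,s)$ there are estimators $\tilde\Theta_1$ and $\tilde\Theta_2$ such that
\[
\sup_{\cD_R(t,\beta,s)}n^{-1/2}\,\E\min_{i=1,2}\|\tilde\Theta_i-\Theta_R\|\lesssim\sigma/\sqrt p+\rho(t,\beta,s).
\]
\end{itemize}
Parts (ii) and (iii) use the basic list and do not need (E).
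\end{theorem}

Part (iii) shows that the upper bound \eqref{new} also holds on the full class of MCL when, as in their proof, the orientation is chosen favourably.

\section{A Special Case: The Linear Growth Model}

Let $\theta_{ij}=a_i\eta_j+b_i$, where $a_i\ge0$ and $\eta$ is nondecreasing with sum zero. Then $\lambda_1=\|a\|\|\eta\|$, $\lambda_2=0$ and $v_{1p}=\eta_p/\|\eta\|$.

Suppose that the contigs are spread over the genome, so that $v_{1p}\lesssim p^{-1/2}$. This holds, for instance, when they are equally spaced. The lower bound of MCL excludes $\beta\asymp p^{-1/2}$, and their upper bound then needs $\lambda_1^2\gtrsim\sigma^2\{np\log p\wedge(n^2+n\sqrt p)\}$. In contrast, \eqref{simple} gives $B_1^2(p)\lesssim\sigma^2(n+\sqrt{np})/p$ for every value of $\lambda_1$. Hence
\[
\cR_R(\hat\Theta_R)\lesssim\frac\sigma{\sqrt p}+\Big(\frac{\|a\|\eta_p}{\sqrt n}\wedge\sigma\psi\Big)
\]
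for all slopes $a$. By Theorem \ref{main}, this is the minimax rate over the rank-one class with $\beta\asymp p^{-1/2}$.

\section{Discussion}

Unlike the spectral estimator of MCL, our procedure uses $\sigma$. Theorem \ref{oracle} cannot hold for all $\sigma\ge0$ without this information. Taking $\sigma=0$ would force the estimator to return the last column of every input in $\cD^+$. Now take $\theta_{ij}=Lj$ and Gaussian noise, and let $L\to\infty$. Then $Y\in\cD^+$ with probability tending to one, so the squared error has order $\sigma^2n$, whereas $\Psi_p\lesssim\sigma^2\ell$.

We do not know whether setting (III) can be handled in polynomial time, or whether Theorem \ref{pair}(iii) has a version that adapts to $(t,\beta,s)$. The constants $K$ and $K'$ have not been optimized, and we have not studied the estimators numerically.

\section*{References}
{\small\parindent0pt\parskip3pt
Birg\'e, L. and Massart, P. (2001). Gaussian model selection. \emph{J. Eur. Math. Soc.} 3, 203--268.

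Cai, C., Li, G., Chi, Y., Poor, H. V. and Chen, Y. (2021). Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. \emph{Ann. Statist.} 49, 944--967.

Flammarion, N., Mao, C. and Rigollet, P. (2019). Optimal rates of statistical seriation. \emph{Bernoulli} 25, 623--653.

Gao, Y. and Li, H. (2018). Quantifying and comparing bacterial growth dynamics in multiple metagenomic samples. \emph{Nat. Methods} 15, 1041--1044.

Goldenshluger, A. and Lepski, O. (2011). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.} 39, 1608--1632.

Korem, T. et al. (2015). Growth dynamics of gut microbiota in health and disease inferred from single metagenomic samples. \emph{Science} 349, 1101--1106.

Ma, R., Cai, T. T. and Li, H. (2021a). Optimal permutation recovery in permuted monotone matrix model. \emph{J. Amer. Statist. Assoc.} 116, 1358--1372.

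Ma, R., Cai, T. T. and Li, H. (2021b). Optimal estimation of bacterial growth rates based on a permuted monotone matrix. \emph{Biometrika} 108, 693--708. Statements are quoted from arXiv:1911.12516.

Pilliat, E., Carpentier, A. and Verzelen, N. (2023). Optimal rates for ranking a permuted isotonic matrix in polynomial time. arXiv:2310.01133.

Tsybakov, A. B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.

Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.} 13, 768--774.

Zhang, A. R., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: algorithm, optimality, and applications. \emph{Ann. Statist.} 50, 53--80.

Zhang, A. Y. and Zhou, H. H. (2024). Leave-one-out singular subspace perturbation analysis for spectral clustering. \emph{Ann. Statist.} 52, 2004--2033.
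\par}

\newpage
\begin{center}{\Large Supplement: Proofs}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

By scaling we take $\sigma=1$. The estimators use column labels only to break ties, and the arguments hold for any tie-breaking. So in the upper bounds we take $\Pi$ to be the identity.

\section{Optimal Estimation of the Extreme Columns}

\subsection{Risk Upper Bound: Proof of Theorem \ref{oracle}}

Let $\zeta=\max_j\|Z_j\|$. Let $\bar Z$ be the average noise column and $\bar Z_S$ the average outside $S$. Let $\Omega_S$ be the orthogonal projection of $\R^p$ onto the vectors that vanish on $S$ and sum to zero, so that $G_S=Y\Omega_SY^\top$. Let $P_S$ be the projection onto the row space of $\Theta\Omega_S$. Put $\Gamma_S=\sum_{k\notin S}\E Z_kZ_k^\top$, which is diagonal. The next two results are proved in Section \ref{tech}, and neither uses monotonicity.

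\begin{lemma}\label{noise}
We have $\E\zeta^4\lesssim(n+\log p)^2$. If $K$ is large enough, there is an event $\cE$ of probability at least $1-Cp^{-6}$ on which the following hold for all $S$.
\begin{itemize}
\item[(a)] $|y_+^\top Z_j|\le\frac14\{\delta(V)+\delta(V')\}\|y\|$ for all $j\in S$, all $V,V'\in\cV_S$ and all $y\in V+V'$.
\item[(b)] $\|\bar Z\|+\|\bar Z_S\|\le C\sqrt\ell$.
\item[(c)] If $n\ge\log p$, then $\|Z\Omega_SZ^\top-\Gamma_S\|\le C(\sqrt{np}+n)$ and $\|ZP_S\|\le C\sqrt n$.
\end{itemize}
\end{lemma}

Since $y=y_+-(-y)_+$, part (a) gives $|y^\top Z_j|\le\frac12\{\delta(V)+\delta(V')\}\|y\|$. In particular, $\zeta\le\delta_*$ on $\cE$.

\begin{proposition}\label{denoise}
We always have $\|x_j^S-Y_j\|\le2\delta_*$. On $\cE$, if $j\in S$ and $\max_{k\in S}\|\theta_k-\theta_j\|\le6\delta_*$, then
\[
\|x_j^S-\theta_j\|+\delta_j^S\le\varepsilon_j,\qquad\text{where }\varepsilon_j=C_1(\Phi_j+\ell)^{1/2}.
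\]
\end{proposition}

\paragraph{Screening.} Monotonicity gives $g_p\le2\zeta$, and taking $l=p$ gives $g_j\ge\|\theta_p-\theta_j\|-2\zeta$. Hence
\begin{equation}\label{screen}
\|\theta_p-\theta_j\|\le4\zeta+2\delta_*\qquad(j\in\cN).
\end{equation}
On $\cE$ we therefore have $p\in\cN$, and Proposition \ref{denoise} applies to column $p$ with $S=\{p,l\}$ for every $l\in\cN$. Write $\varepsilon=\varepsilon_p$.

\paragraph{Comparison.} We work on $\cE$. The vector $d$ lies in the sum of the two subspaces selected by \eqref{pen}. By Lemma \ref{noise}(a), replacing $Y_j,Y_l$ by $\theta_j,\theta_l$ in the numerator of $T(j,l)$ changes $T(j,l)$ by at most $(\delta_j^S+\delta_l^S)/2$.

Take $j=p$. Since $\theta_l\le\theta_p$ coordinatewise,
\[
d_+^\top(\theta_l-x_p^S)+d_-^\top(x_p^S-\theta_p)\le d^\top(\theta_p-x_p^S)\le\varepsilon\|d\|.
\]
Also $\|x_p^S-x_p\|\le2\varepsilon$ and $\delta_p^S\le\varepsilon$. Hence $A(p)\le2\varepsilon+\varepsilon+\frac32\varepsilon\le5\varepsilon$.

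Now take any $j\in\cN$ and $l=p$. Since $\theta_j\le\theta_p$,
\[
d_+^\top(\theta_p-x_j^S)+d_-^\top(x_j^S-\theta_j)\ge d^\top(\theta_p-x_j^S)=\|d\|^2+d^\top(\theta_p-x_p^S)\ge\|d\|(\|d\|-\varepsilon).
\]
It follows that
\[
A(j)\ge\|x_j^S-x_j\|+\|d\|-\varepsilon-\tfrac32\delta_p^S\ge\|x_p^S-x_j\|-\tfrac52\varepsilon\ge\|x_j-\theta_p\|-\tfrac72\varepsilon .
\]
As $A(\hat\jmath)\le A(p)$, we conclude that $\|x_{\hat\jmath}-\theta_p\|\le9\varepsilon$.

\paragraph{Thresholding.} The choice $r=0$ shows that $\Phi_j\le\|\theta_j'\|^2$. Therefore
\begin{equation}\label{Psi}
\Psi_j\ge\Phi_j,\qquad\Psi_j\ge\ell\wedge\|\theta_j'\|^2 .
\end{equation}
If $\|\theta_p'\|^2>\ell$, the error on $\cE$ is at most $9\varepsilon+K'\sqrt\ell\lesssim\Psi_p^{1/2}$.

If $\|\theta_p'\|^2\le\ell$, then on $\cE$ we have $\|x_{\hat\jmath}-\bar Y\|\le9\varepsilon+\|\theta_p'\|+\|\bar Z\|\le K'\sqrt\ell$, provided $K'$ is large enough. So $\hat\Theta_R=\bar Y$, and the error is at most $\|\theta_p'\|+\|\bar Z\|$. Here $\|\theta'_p\|^2\le\Psi_p$ and $\E\|\bar Z\|^2\le n/p\le\Psi_p$.

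Off $\cE$, the error is at most $C(\delta_*+\zeta)$, by \eqref{screen} and the first claim of Proposition \ref{denoise}. By the Cauchy--Schwarz inequality, this event contributes at most $C(n+\log p)p^{-3}\lesssim n/p$ to the mean squared error. \qed

\subsection{Minimax Rate: Proof of Theorem \ref{main}}\label{lower}

\paragraph{Upper bound.} On the class, $\|\theta_p'\|\le8\beta t+s$. By \eqref{simple} with $r=1$,
\[
\Phi_p\lesssim1+\big[n\wedge\{s^2+(\beta^2t^2\wedge\beta^2n(1+p/t^2))\}\big].
\]
If $\beta t+s\le\sqrt{\log p}$, use the first bound in the definition of $\Psi_p$, and otherwise use the second. In both cases $\Psi_p\lesssim n/p+n\rho^2$. Now apply Theorem \ref{oracle} in setting (II).

\paragraph{Lower bound.} We bound $\E\|\hat\Theta-\Theta_R\|$ from below one term at a time, using the following form of Assouad's lemma (Tsybakov, 2009, Theorem 2.12). Let $P_\omega$, $\omega\in\{0,1\}^d$, be laws of $Y$, each a mixture over the class. Suppose that under $P_\omega$, some $d$ fixed coordinates of the target equal a fixed vector plus $\kappa\omega$. Suppose also that $P_\omega$ and $P_{\omega'}$ have total variation distance at most $1/2$ whenever $\omega$ and $\omega'$ differ in one place. Then the maximal expected $\ell_1$ error on those coordinates is at least $\kappa d/4$. So the maximal expected Euclidean error is at least $\kappa\sqrt d/4$. The distance condition holds for Gaussian laws whose means differ by at most $1$ in norm.

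Let $q=\lceil p/20\rceil$. Let $w$ be the nondecreasing unit vector with sum zero that is constant on its first $q$ coordinates and on its last $p-q$ coordinates. For $p\ge120$ we have $0<w_p\le p^{-1/2}/4$ and $|w_1|\le4.5p^{-1/2}$. For $y\in\R^n$ with $y\ge0$, put
\[
\Theta(y)=te_1w^\top+ye_p^\top\in\cD^+ .
\]
We claim that $\Theta(y)\in\cD_R^+(t,\beta,s)$ and $|v_{11}|\le5p^{-1/2}$ in the two cases below. Write $g=e_p-\one/p$.

\emph{Case 1: $y=\kappa e_1$ with $\kappa\le\beta t/4$.} The only nonzero row of $\Theta'$ is $tw+\kappa g$, whose norm lies in $[t,2t]$. So $v_{1p}\le w_p+\kappa/t\le\beta$ and $|v_{11}|\le|w_1|+1/p$.

\emph{Case 2: $y_1=0$ and $\|y\|\le s/16$.} Here $\|y\|\le t/2$, so $t\le\lambda_1\le2t$. Also $\lambda_2\le\|y\|$. Since $g^\top v_1=v_{1p}$, the eigenvector equation reads
\[
\lambda_1^2v_1=t^2(w^\top v_1)w+\|y\|^2v_{1p}\,g .
\]
It gives $v_{1p}\le w_p+v_{1p}/4$, so $v_{1p}\le\beta$. It also gives $|v_{11}|\le|w_1|+1/p$. This proves the claim.

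\paragraph{The term $\sqrt{n/p}$.} Use the matrices $\Theta(0)+p^{-1/2}\omega\one^\top$ with $\omega\in\{0,1\}^n$.

\paragraph{The term $s\wedge\sqrt n$.} Use $\Theta(y)$ with $y=\kappa(0,\omega)$, where $\omega\in\{0,1\}^{n-1}$ and $\kappa=1\wedge s/(16\sqrt n)$.

\paragraph{The term $(\beta t+s)\wedge\sqrt{\log p}$.} Let $P_0$ correspond to $\Theta(0)$. Let $P_1$ correspond to $\Theta(\kappa e_i)$, with its last column placed uniformly at random among the last $p-q$ positions. If $\kappa^2\le(\log p)/2$, then
\[
\chi^2(P_1,P_0)=\frac{e^{\kappa^2}-1}{p-q}\le1,
\]
so the total variation distance is at most $1/2$. We may take $\kappa$ up to $\beta t/4$ with $i=1$, and up to $s/16$ with $i=2$. Apply the lemma with $d=1$.

\paragraph{The term $\beta t\wedge\beta\{n(1+p/t^2)\}^{1/2}\wedge\sqrt n$.} Suppose first that $\beta<4p^{-1/2}$. This term is then at most
\[
\beta\sqrt n+\{\beta t\wedge\beta(np)^{1/4}\}\lesssim\sqrt{n/p}+(\beta t\wedge1),
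\]
which is covered by the bounds above.

Now let $\beta\ge4p^{-1/2}$. Put $h=t/\sqrt p$ and $m=\beta t/4\ge h$. For $\omega\in\{0,1\}^n$ and $0<\gamma\le1$, let $u=(\one+\gamma\omega)/\sqrt n$, so that $1\le\|u\|\le2$. Let $\xi_1,\dots,\xi_{p-1}$ be independent random signs, let $\mu=(h\xi_1,\dots,h\xi_{p-1},m)^\top$, and set $\Theta\Pi=u\mu^\top$. Sorting the columns gives $\Theta\in\cD^+$ with $\Theta_R=mu$.

Let $F$ be the event $|\sum_j\xi_j|\le(p-1)/2$. By Hoeffding's inequality, $P(F^c)\le1/8$. On $F$, the mean $\bar\mu$ satisfies $|\bar\mu|\le h$ and
\[
t^2/2\le\tfrac34(p-1)h^2\le\|\mu-\bar\mu\one\|^2\le2t^2 .
\]
So on $F$ we have $t/2\le\lambda_1\le3t$, $\lambda_2=0$, $v_{1p}\le2\sqrt2\,m/t\le\beta$ and $|v_{11}|\le3p^{-1/2}$. Let $P_\omega$ be the law of $Y$ given $F$. It is a mixture over the class.

Before conditioning, the columns of $Y$ are independent. The last has law $N(mu,I)$. The others have law $Q_{hu}$, where $Q_\vartheta=\frac12N(\vartheta,I)+\frac12N(-\vartheta,I)$. If $X\sim Q_\vartheta$, the score in a unit direction $e$ is
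\[
(e^\top X)\tanh(\vartheta^\top X)-e^\top\vartheta .
\]
Its variance is at most $1$, which is the information when the sign is observed. For $\|\vartheta\|\le2$, the variance is also at most $\E(e^\top X)^2(\vartheta^\top X)^2\le C\|\vartheta\|^2$.

The squared Hellinger distance is at most $\|\vartheta-\vartheta'\|^2/4$ times the largest such variance on the segment from $\vartheta$ to $\vartheta'$. It is also subadditive over independent columns. For neighbouring $\omega$ and $\omega'$, the unconditioned laws thus have squared Hellinger distance at most
\[
C\,\frac{\gamma^2}{n}\{ph^2(1\wedge h^2)+m^2\}\le C\,\frac{\gamma^2}{n}\Big(\frac{2t^4}{t^2+p}+m^2\Big).
\]
Choose $\gamma=c\min\{1,\sqrt n/m,\sqrt{n(t^2+p)}/t^2\}$, with $c$ so small that this is at most $1/16$. The total variation distance is then at most $1/4$ before conditioning, and at most $1/2$ after. Assouad's lemma with $\kappa=m\gamma/\sqrt n$ gives the lower bound $m\gamma/4$, which has the required order. \qed

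\subsection{Higher Rank: Proof of Theorem \ref{rank}}

For $\lambda\ge t$ we have $\lambda^2\wedge n(1+p/\lambda^2)\le n+np/(t^2\vee\sqrt{np})$. Also $n/p\le\beta^2n$. Both upper bounds now follow from \eqref{simple} and Theorem \ref{oracle}, in settings (I) and (III).

The class contains $\cD_R^+(t',\beta,0)$ whenever $t'\ge8t$. Apply Theorem \ref{main} with $t'\to\infty$, and again with $t'=8\{t\vee(np)^{1/4}\}$. This gives every term of the lower bound except $\sqrt{r/n}$.

For that term, let $q=r\wedge\lfloor p/3\rfloor\ge r/4$. For $\omega\in\{0,1\}^q$ and $i\le q$, put
\[
\theta_{ij}=-L\,1\{j\le i\}+\omega_i1\{j=p\},
\]
and let the other rows be zero. As $L\to\infty$, we have $\lambda_q\to\infty$. The row space of $\Theta'$ converges to the span of the centred vectors $e_1,\dots,e_q$, so
\[
\sum_kv_{kp}^2\to\frac1{p-q}-\frac1p\le\frac1{2p}<\beta^2 .
\]
For large $L$ all these matrices belong to the class. Assouad's lemma gives the unnormalized bound $\sqrt q/4$. \qed

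\subsection{Unequal Variances: Proof of Proposition \ref{hetero}}

Theorem \ref{rank} gives the rate under (E) and the upper bound without (E). For the remaining lower bound, divide the rows into $r$ blocks of size $r$. Let $I$ contain one row from each block, chosen uniformly and independently. Let $W_{ij}$ be independent random signs, and let $h^2=(\log r)/4$. Put
\begin{align*}
\theta_{ij}&=2j+W_{ij}1\{i\in I\}, & Z_{ij}&=W_{ij}1\{i\notin I\}\qquad(j<p),\\
\theta_{ip}&=2p+h1\{i\in I\}, & Z_{ip}&\sim N(0,1).
\end{align*}
Given $I$ and the signs in the rows of $I$, the matrix $\Theta$ is a fixed element of $\cD^+$, and the noise satisfies our standing assumption.

The row space of $\Theta'$ is spanned by the centred versions of $(1,\dots,p)$ and of the $r$ vectors $(W_{i1},\dots,W_{i,p-1},h)$, $i\in I$. Scale the first to unit length and divide the others by $\sqrt p$. By Hoeffding's inequality, there is an event $F$ of probability at least $3/4$ on which their Gram matrix is entrywise within $C(\log p/p)^{1/2}$ of the identity. For large $r$, it is then within $1/2$ of the identity in operator norm. On $F$, the quantity $\sum_kv_{kp}^2$ is thus at most twice the sum of the squared last coordinates of these vectors. This is at most $C_0r(\log r)/p$, so $\Theta$ belongs to the class on $F$.

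The first $p-1$ columns of $Y$ are independent of $I$. In each block, the last column poses a test among $r$ hypotheses with pairwise Kullback--Leibler divergence $h^2$. By Fano's inequality, any test errs with probability at least $1-(h^2+\log2)/\log r\ge1/2$.

Given an estimator, select in each block the row of its largest coordinate, and let $f$ be the fraction of blocks where this row is not in $I$. Then $\E f\ge1/2$, so $\E f1_F\ge1/4$. Each such block contributes at least $h^2/2$ to the squared error. Hence the maximal expected error over the class is at least
\[
\E\{h(rf/2)^{1/2}1_F\}\ge\tfrac14h(r/2)^{1/2}.\tag*{\qed}
\]

\section{The Range and Unknown Directions: Proof of Theorem \ref{pair}}

\paragraph{Part (i).} Let $\varepsilon=\max_j\|x_j-\theta_j\|$. By Proposition \ref{denoise}, $\varepsilon\le\max_j\varepsilon_j$ on $\cE$, and $\varepsilon\le2\delta_*+\zeta$ always.

Replacing every $x$ by the corresponding $\theta$ changes each distance in \eqref{box} by at most $3\varepsilon$. All columns of $\Theta$ lie in $\bx(\theta_1,\theta_p)$, so the minimum of \eqref{box} is at most $3\varepsilon$. Let $j\le k$ attain it. As the rows are monotone,
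\[
\|\theta_p-\theta_k\|=\dist\{\theta_p,\bx(\theta_j,\theta_k)\}\le6\varepsilon,
\]
and likewise $\|\theta_1-\theta_j\|\le6\varepsilon$. So $\mathcal L\le14\varepsilon$ before thresholding.

If $\max_j\|\theta_j'\|^2>\ell$, then by \eqref{Psi} we have $\mathcal L^2\lesssim\max_j\Phi_j+\ell\lesssim\max_j\Psi_j$ on $\cE$. Otherwise both estimates equal $\bar Y$ on $\cE$, and $\mathcal L\le2\max_j\|\theta_j'\|+2\|\bar Z\|$, where $\|\theta'_j\|^2\le\Psi_j$. The complement of $\cE$ is treated as in Theorem \ref{oracle}.

\paragraph{Part (ii).} Let $\beta=\beta_L\vee\beta_R$. Since $v_1$ is monotone, $|v_{1j}|\le\beta$ for all $j$. As in Section \ref{lower}, this gives $\Psi_j\lesssim n/p+n\rho^2$ for all $j$. Part (i) then gives the upper bound for the pair, and for the range when $\rho\ge p^{-1/2}$. If $\rho<p^{-1/2}$, the first two terms of \eqref{rho} must equal $\beta t/\sqrt n$ and $s/\sqrt n$. In that case $\|R\|\le16\beta t+2s\le16\sqrt n\rho$, so the zero estimator suffices.

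For the lower bounds we may assume $\beta_R=\beta$, by negating $\Theta$ and reversing its columns if necessary. All the matrices of Section \ref{lower} then lie in $\cD_W\cap\cD^+$. On $\cD^+$, the coordinatewise maximum of any pair estimates $\Theta_R$ with error at most $\mathcal L$. This gives the bound for the pair.

Similarly, the coordinatewise absolute value of any $\hat R$ estimates $R$ with error at most $\min_\pm\|\hat R\pm R\|$. The column $\Theta_L$ of $\Theta(y)$ does not depend on $y$, and in the last construction $R=(m+h)u$ on $F$. As $\beta\ge4p^{-1/2}$, these constructions give all three terms of $\rho$ for the range.

\paragraph{Part (iii).} Let $c$ be a small constant. If $\sqrt n\rho\ge c(\beta t+s)$, use $\bar Y$. If $\sqrt n\rho\ge c(n+\log p)^{1/2}$, use $(\hat\Theta_1,\hat\Theta_2)$. In the remaining case, inspection of \eqref{rho} shows that, with $\gamma=\{n(t^2+p)\}^{1/2}/t^2$,
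\[
\gamma<c,\qquad s\le\sqrt n,\qquad\sqrt n\rho=\gamma\beta t+s+\sqrt{\log p}.
\]
Put $f_j=x_j-\bar Y$, and let $w$ be the direction of the longest $f_j$. Let $\tilde\Theta_1$ and $\tilde\Theta_2$ be the vectors $x_k$ that maximize and minimize $w^\top f_k$.

Write $\mu_j=\lambda_1v_{1j}$ and $\epsilon=s+\sqrt\ell$. On $\cE$, Proposition \ref{denoise} and \eqref{simple} give
\[
\Delta_j:=\|f_j-\mu_ju_1\|\le C_2(\gamma|\mu_j|+\epsilon).
\]
Choose $c\le1/(10C_2)$ and let $M=\max_j|\mu_j|$. If $M\le100C_2\epsilon$, every $x_j$ is within $C\epsilon$ of $\theta_p$.

Otherwise $\Delta_j\le0.11M$ for all $j$. The longest $f_j$ then has norm at least $0.89M$ and lies within $0.11M$ of the line through $u_1$, so $|w^\top u_1|\ge1/2$. One of the two selected indices $k$ therefore satisfies
\[
\tfrac12(\mu_p-\mu_k)\le\Delta_p+\Delta_k\le2C_2(\gamma\mu_p+\epsilon)+\tfrac1{10}(\mu_p-\mu_k).
\]
Here we used $|\mu_k|\le\mu_p+(\mu_p-\mu_k)$. Since $\mu_p\le8\beta t$, it follows that $\|x_k-\theta_p\|\lesssim\gamma\beta t+\epsilon$, as required.

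Off $\cE$ we have $\Delta_j\lesssim\delta_*+\zeta$ for all $j$. The same argument, with $\gamma$ replaced by $0$ and $\epsilon$ by $\delta_*+\zeta$, bounds the error by $C(\delta_*+\zeta)$. This is negligible as before. \qed

\section{Proofs of Technical Results}\label{tech}

\subsection{Noise Bounds: Proof of Lemma \ref{noise}}

We use Dudley's inequality in the following form (Vershynin, 2018, Theorem 8.1.6). Let $X_y$ be a process on the unit ball of a $d$-dimensional space, with $X_0=0$ and $\|X_y-X_{y'}\|_{\psi_2}\le C\|y-y'\|$. Then $\sup_y|X_y|\le C'(\sqrt d+u)$ with probability at least $1-2e^{-u^2}$.

For (a), condition on the columns outside $S$. They determine $\cV_S$ and are independent of $Z_j$. The map $y\mapsto y_+$ is $1$-Lipschitz and positively homogeneous. So the inequality applies to $X_y=y_+^\top Z_j$ on $V+V'$, with $d\le D(V)+D(V')$. Take $u^2=D(V)+D(V')+8\log p$. Now take a union bound over $V$ and $V'$, using $\sum_Ve^{-D(V)}\le3$, and over the $p^2$ pairs $(S,j)$.

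Let $q=p-|S|$. Each of $Z_j$, $\sqrt p\,\bar Z$ and $\sqrt q\,\bar Z_S$ has independent sub-Gaussian coordinates with parameter $1$. So each has norm at most $C(\sqrt n+u)$ with probability at least $1-2e^{-u^2}$. This gives (b) and the moment bound for $\zeta$.

For (c), write $Z\Omega_SZ^\top=\sum_{k\notin S}Z_kZ_k^\top-q\bar Z_S\bar Z_S^\top$. When $n\ge\log p$, the last term has norm at most $Cn$ by the preceding bound. For a fixed unit vector $y$, Bernstein's inequality gives
\[
\Big|\sum_{k\notin S}(y^\top Z_k)^2-y^\top\Gamma_Sy\Big|\le C(\sqrt{np}+n)
\]
with probability at least $1-2e^{-11n}$. A $1/4$-net of the unit sphere with at most $9^n$ points gives the first claim. The range of $P_S$ is deterministic and has dimension at most $n$. For fixed unit vectors $y$ and $w$, the variable $y^\top Zw$ is sub-Gaussian with parameter $1$. Nets for $y$ and for $w$ in that range give the second claim. Both claims fail with probability at most $Ce^{-8n}\le Cp^{-8}$, and there are at most $p^2$ sets $S$. \qed

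\subsection{Denoising: Proof of Proposition \ref{denoise}}

Comparison with $V=\R^n$ in \eqref{pen} gives $\|Y_j-x_j^S\|^2\le3\delta_*^2$, which proves the first claim. From now on we work on $\cE$.

\paragraph{Model selection.} Fix $V\in\cV_S$. Put $\delta=\delta(V)$, $\hat\delta=\delta_j^S$, $b=\dist(\theta_j,\bar Y_S+V)$ and $\Delta=\|x_j^S-\theta_j\|$. Compare $x_j^S$ in \eqref{pen} with the point of $\bar Y_S+V$ nearest to $\theta_j$. By Lemma \ref{noise}(a),
\[
\Delta^2+3\hat\delta^2\le b^2+3\delta^2+(\delta+\hat\delta)(\Delta+b)\le\tfrac12\Delta^2+\tfrac32b^2+5\delta^2+2\hat\delta^2 .
\]
Hence $\Delta+\hat\delta\lesssim b+\delta$, and it remains to find $V$ with $b^2+\delta^2\lesssim\Phi_j+\ell$.

The choice $V=\R^n$ works if $n<\log p$, or if $\Phi_j\ge c_0n$ for a small constant $c_0\le1/2$ fixed below. So assume that $n\ge\log p$ and $\Phi_j=\nu_r+B^2<c_0n$, where $B=B_r(j)$. In particular $r\le n/2$. Put
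\[
\tau^2=\sqrt{np}+n+\lambda_{r+1}^2,\qquad M=\Theta\Omega_S=\Theta'\Omega_S,\qquad H=G_S-\Gamma_S .
\]
By Lemma \ref{noise}(c),
\begin{equation}\label{H}
H=MM^\top+MP_SZ^\top+ZP_SM^\top+E,\qquad\|E\|\le C\tau^2,\quad\|ZP_S\|\le C\sqrt n .
\end{equation}
The two cross terms contribute at most $\frac12\|M^\top y\|^2+Cn\|y\|^2$ to $|y^\top Hy|$. Therefore
\begin{equation}\label{sandwich}
\tfrac12MM^\top-C\tau^2I\preceq H\preceq2MM^\top+C\tau^2I .
\end{equation}
Since $MM^\top\preceq\Theta'\Theta'^\top$, at most $r$ eigenvalues of $H$ exceed $C\tau^2$, and none is below $-C\tau^2$. In particular $\sv_{r+1}(H)\le C\tau^2$.

\paragraph{Choice of the subspace.} We find $V\in\cV_S$ with $D(V)\lesssim\nu_r+\ell$ such that the projection $Q$ onto $V^\perp$ satisfies
\begin{equation}\label{QH}
\|QH\|\le C\tau^2 .
\end{equation}
If $r=0$, take $V=\{0\}$. In setting (I), $\Gamma_S$ is a multiple of the identity, so the entry of (a) with dimension $r$ works.

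In setting (II) with $r=1$, write $H=\alpha ww^\top+E'$, where $\|w\|=1$ and $\|E'\|=\sv_2(H)$. Choose $i$ so that $\|w_I\|^2\le1/2$ for both $I=\{1,\dots,i-1\}$ and $I=\{i+1,\dots,n\}$. Take the corresponding entry of (b). For each such $I$, the blocks of $G_S$ and $H$ on $I\times I^c$ coincide. This block is within $\|E'\|$ of $\alpha w_Iw_{I^c}^\top$, so its second singular value is at most $\|E'\|$. If $Q_I$ projects out its leading left singular vector, then
\[
|\alpha|\,\|Q_Iw_I\|\,\|w_{I^c}\|\le2\|E'\| .
\]
As $\|w_{I^c}\|^2\ge1/2$ and $e_i\in V$, we get $|\alpha|\|Qw\|\le4\|E'\|$, and so $\|QH\|\le5\|E'\|$. The weight satisfies $3+\log n\le3+\ell$.

In setting (III), let $\tilde H=G_S-\hat\Gamma$. The matrix $\Gamma_S$ is feasible in the definition of $\hat\Gamma$, so $\sv_{r+1}(\tilde H)\le\sv_{r+1}(H)$. The diagonal matrix $H-\tilde H$ thus satisfies $\sv_{2r+1}(H-\tilde H)\le2\sv_{r+1}(H)$. Take the entry of (c) in which $J$ indexes its $2r$ diagonal entries of largest absolute value. Then
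\[
\|QH\|\le\|Q\tilde H\|+\|Q(H-\tilde H)\|\le3\sv_{r+1}(H).
\]

\paragraph{Distance to the subspace.} Let $a=\theta_j'$. Write $a=a_0+\Theta'\Theta'^\top z$, where
\[
a_0=\sum_{\lambda_k<\tau}\lambda_kv_{kj}u_k,\qquad z=\sum_{\lambda_k\ge\tau}\lambda_k^{-1}v_{kj}u_k .
\]
Then
\begin{equation}\label{z}
\|a_0\|^2+n\|\Theta'^\top z\|^2+\tau^4\|z\|^2=\sum_{\lambda_k<\tau}\lambda_k^2v_{kj}^2+\sum_{\lambda_k\ge\tau}v_{kj}^2\Big(n+\frac{\tau^4}{\lambda_k^2}\Big)\le9B^2 .
\end{equation}
To check the inequality, note that for $\lambda_k<\tau$ the fraction in the definition of $B^2$ is at least $1/9$. For $\lambda_k\ge\tau$, the quantity $n+\tau^4/\lambda_k^2$ is at most $2\lambda_k^2$, and also at most $4\{n(\lambda_k^2+p)+\lambda_{r+1}^4\}/\lambda_k^2$. We fix $c_0=1/144$, so that \eqref{z} gives $\|\Theta'^\top z\|\le1/4$.

By \eqref{sandwich} and \eqref{QH}, $\|QM\|\le C\tau$. Also $\|M^\top z\|\le\|\Theta'^\top z\|$ and $\sqrt n\le\tau$. So \eqref{H}, \eqref{QH} and \eqref{z} give
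\[
\|QMM^\top z\|\le C\tau^2\|z\|+C\sqrt n\,\|\Theta'^\top z\|\le CB .
\]

It remains to account for the columns that were left out. We have $\Theta'\Theta'^\top-MM^\top=\Theta'(I-\Omega_S)\Theta'^\top$. The range of $I-\Omega_S$ is spanned by the $e_k$ with $k\in S$ and by the indicator vector of $S^c$. The matrix $\Theta'$ maps this indicator to $-\sum_{k\in S}\theta_k'$. With $q=p-|S|$, it follows that
\[
\|Q\Theta'(I-\Omega_S)\|\le(2+4/q)^{1/2}\max_{k\in S}\|Q\theta_k'\|\le2(\|Qa\|+6\delta_*).
\]
Since $\delta_*\lesssim\sqrt n$, we obtain
\[
\|Qa\|\le\|a_0\|+CB+2(\|Qa\|+6\delta_*)\|\Theta'^\top z\|\le CB+\tfrac12\|Qa\| .
\]
Hence $\|Qa\|\lesssim B$. Finally, $\theta_j-\bar Y_S=a+q^{-1}\sum_{k\in S}\theta_k'-\bar Z_S$. Therefore
\[
\dist(\theta_j,\bar Y_S+V)\le\|Qa\|+\frac2q(\|Qa\|+6\delta_*)+\|\bar Z_S\|\lesssim B+\sqrt\ell .
\]
Together with $\delta(V)^2\lesssim\nu_r+\ell$, this completes the proof. \qed

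\end{document}
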